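\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\CDF}{CDF}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\pr}{pr}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Pone}{{\mathbb P}^1}
\newcommand{\Fu}{F^*}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\norm}[1]{\Vert{#1}\Vert}
\newcommand{\sums}[1]{\sum_{\substack{#1}}}
\newcommand{\Lambdatrunc}{\Lambda_{\mathrm{trunc}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Crosscorrelation with Arbitrary Decimation]{Aperiodic Crosscorrelation of M-Sequences with Arbitrary Decimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{crosscorrelation, aperiodic, demerit factor, m-sequence, decimation, Jacobi sum, cross-ratio}

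\begin{document}
\begin{abstract}
An asymptotic formula is proved for the mean square aperiodic crosscorrelation of every pair of $p$-ary m-sequences of the same length, and of their truncated and appended versions. The formula of D.~J.~Katz required the decimation relating the two sequences to stay fixed as the length grows. Here the decimation is unrestricted, and the answer is governed by a positive integer that we call its index. Index $1$ gives the known formulae for trivial and reversing decimations, growing index gives the behavior of unrelated sequences, and each other index gives a new limit. It follows that the demerit factor $5/6$ obtained by reversal is asymptotically the lowest among all pairs of $p$-ary m-sequences, and that $0.649608\ldots$ is the lowest when truncating and appending are allowed. Since the Weil bound is trivial for a general decimation, the proof relies instead on a symmetry of the cross-ratio, high moments of Jacobi sums, and growth in $\PGL_2$.
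\end{abstract}
\maketitle

\section{Introduction}

Users who share a channel must be given sequences that do not resemble translates of one another. For sequences $f=(f_0,\ldots,f_{\ell-1})$ and $g=(g_0,\ldots,g_{\ell-1})$ of complex numbers of magnitude $1$, extended by zeros, the resemblance at shift $t$ is measured by the {\it aperiodic crosscorrelation}
\[
C_{f,g}(t)=\sum_{j\in\Z} f_j\conj{g_{j+t}}.
\]
The {\it crosscorrelation demerit factor} and the {\it autocorrelation demerit factor} are
\[
\CDF(f,g)=\frac{1}{\ell^2}\sum_{t\in\Z}|C_{f,g}(t)|^2
\qquad\text{and}\qquad \DF(f)=\CDF(f,f)-1.
\]
Random binary pairs have mean crosscorrelation demerit factor $1$ (Sarwate \cite{Sarwate}; see \cite{Katz-Vargas} for higher moments), and every pair satisfies the bound
\begin{equation}\label{eq:PS}
\CDF(f,g)+\sqrt{\DF(f)\DF(g)}\geq 1
\end{equation}
of Pursley and Sarwate \cite{Pursley-Sarwate}.

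Maximal linear recursive sequences (m-sequences) are a standard choice in applications. Two m-sequences from a field of order $q$ are related by a decimation $d$, which is a unit modulo $q-1$. D.~J.~Katz \cite[Theorem 3.1]{Katz-2016} found the limit of their crosscorrelation demerit factor when the characteristic $p$ and the integer $d$ are both fixed and $q\to\infty$. He discovered that a suitably shifted sequence and its reverse achieve $5/6$. Later work treated linear combinations of multiplicative characters \cite{Boothby-Katz} and Rudin--Shapiro-like sequences \cite{Katz-Lee-Trunov}, and showed that \eqref{eq:PS} is attained by Golay pairs \cite{Katz-Moore} and approached by Chu sequences \cite{Guenther-Schmidt-pairs}; see \cite{Katz-2018} for a survey. For m-sequences, we know of no advance beyond \cite{Katz-2016}. The error term in the proof there is of order $|d|q^{-1/2}(\log q)^3$, so it reaches only a vanishing proportion of the decimations. In particular, it leaves open whether some other decimation does better than reversal.

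This paper removes the hypothesis on $d$. Section \ref{sec:mseq} presents the results for m-sequences, and Section \ref{sec:additive} presents the main theorem, which allows truncating and appending and lets the characteristic vary. After background in Section \ref{sec:gauss}, the proofs occupy Sections \ref{sec:proof}--\ref{sec:opt}.

The difficulty lies in sums of the form
\[
\sum_u \kappa(u)\lambda(1-u)\mu(1-u^d),
\]
where $\kappa,\lambda,\mu$ are multiplicative characters and $d$ may be as large as $q$. If one such sum is large, then the Frobenius automorphism produces many others. We use the symmetry $y\mapsto 1-y$ of the cross-ratio to show that $u\mapsto u^d$ must then preserve equality of cross-ratios unusually often. That forces $u^d$ to agree with some $u^{\pm p^k}$ on a large subgroup, and in this case the sums can be evaluated.

Several ingredients have precedents. The expansion in Gauss sums follows \cite{Katz-2016}. N.~M.~Katz's bound for sums of products of Gauss sums was brought to merit factor problems by G\"unther and Schmidt \cite{Guenther-Schmidt}, and we use it in a high-moment argument of the kind that goes back to Davenport and Erd\H{o}s \cite{Davenport-Erdos}. Shkredov \cite{Shkredov} exploited the symmetry $y\mapsto 1-y$ of ratios of differences in sum-product problems. Studying the transformations that nearly preserve a set by means of approximate groups is a method of Elekes and Bourgain; see \cite{Bourgain,Murphy}.

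\section{M-Sequences}\label{sec:mseq}

\subsection{Definition of the Index of a Decimation}

Throughout, $F$ is a finite field of characteristic $p$ and order $q=p^n$, and $m=q-1$. We write $e(x)=\exp(2\pi i x)$, and $\epsilon(x)=e(\Tr(x)/p)$ is the canonical additive character of $F$. Given a primitive element $\alpha$ of $F$, an integer $d$ coprime to $m$, and integers $r$ and $s$, set
\begin{equation}\label{eq:pair}
f_j=\epsilon(\alpha^{j+r}),\qquad g_j=\epsilon(\alpha^{d(j+s)})\qquad (0\leq j<\ell).
\end{equation}
Taking $\ell=m$ gives every pair of m-sequences of length $m$. We call $d$ the {\it decimation} of the pair. It is {\it trivial} if $d\equiv p^k$ and {\it reversing} if $d\equiv -p^k \pmod m$ for some $k$.

We define the {\it index} of $d$ to be
\[
N=\min_{0\leq k<n}\ \min_{\pm}\ \frac{m}{\gcd(d\mp p^k,m)}.
\]
This is the least index of a subgroup of $\Fu$ on which $u\mapsto u^d$ agrees with one of the maps $u\mapsto u^{\pm p^k}$. So $N=1$ precisely when $d$ is trivial or reversing. We call $d$ {\it direct} if the minimum is attained by some $d-p^k$, and {\it indirect} otherwise. Let $\sigma=0$ if $p=2$ and $\sigma=m/2$ if $p$ is odd. The {\it relative shift} of the pair is
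\[
\Theta=\begin{cases}(r-s)/m & \text{if $d$ is direct,}\\ (r+s+\ell-1+\sigma)/m & \text{if $d$ is indirect.}\end{cases}
\]

\subsection{Known Correlation Properties}

The autocorrelation demerit factor of m-sequences tends to $1/3$ \cite{Jensen-Hoholdt,Katz-2013}. Averaged over both shifts, the crosscorrelation demerit factor for a nontrivial decimation tends to $1$ \cite{Sarwate}. Without averaging, \cite[Theorems 2.1, 2.2]{Katz-2016} give the limit $1$ for a fixed $d$ such that $|d|$ is not a power of $p$, and limits filling $[5/6,4/3]$ for $d=-1$. Decimations such as $m/2+p^k$ and $m/3+p^k$, which have small index, appear in Helleseth's work on periodic crosscorrelation \cite{Helleseth}.

\subsection{New Results: Asymptotic Crosscorrelation}

Let $B_2(y)=\{y\}^2-\{y\}+1/6$, where $\{y\}$ is the fractional part of $y$.

\begin{theorem}\label{thm:mseq}
There is an absolute constant $c'>0$ such that every pair $(f,g)$ of $p$-ary m-sequences of length $q-1$ satisfies
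\[
\CDF(f,g)=1+\frac{2B_2(N\Theta)}{N^3}+O\big((\log q)^{-c'}\big),
\]
where $N$ is the index and $\Theta$ the relative shift. The implied constant depends only on $p$.
\end{theorem}

This determines all the possible limits.

\begin{theorem}\label{thm:limits}
Fix $p$, and consider pairs of $p$-ary m-sequences of length $q-1$ as $q\to\infty$.
\begin{enumerate}[(i).]
\item The limit points of $\CDF(f,g)$ form the interval $[5/6,4/3]$.
\item If trivial and reversing decimations are excluded, they form the interval $[47/48,25/24]$ when $p$ is odd, and $[161/162,82/81]$ when $p=2$.
\item Along a family of decimations, $\CDF(f,g)\to 1$ uniformly in the shifts if and only if the index tends to infinity.
\end{enumerate}
\end{theorem}

Thus reversal is asymptotically optimal, and $7/6$ is the least limit point of the left side of \eqref{eq:PS} for $p$-ary m-sequences. Part (ii) shows that \cite[Theorem 2.1]{Katz-2016} would be false if $d$ were merely required to be nontrivial and nonreversing for each $q$.

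\section{Additive Character Sequences}\label{sec:additive}

\subsection{Definition of the Main Term}

The sequences \eqref{eq:pair} with arbitrary $\ell\geq 1$ are called {\it additive character sequences}. They are truncated or appended m-sequences, of {\it fractional length} $\Lambda=\ell/m$. As in \cite{Katz-2016}, let
\[
\Omega(x,y)=\sum_{h\in\Z}\max(0,1-|hx-y|)^2,
\]
and for $x>0$ put $\Psi(x,y)=\Omega(1/x,y/x)-2x/3$. Our main term is
\begin{align*}
M_N(\Lambda,\Theta)&=\Omega\left(\frac1\Lambda,0\right)+\frac{\Psi(N\Lambda,N\Theta)}{N^2}\\
&=-\frac{2\Lambda}{3N}+\Omega\left(\frac1\Lambda,0\right)+\frac{1}{N^2}\,\Omega\left(\frac{1}{N\Lambda},\frac{\Theta}{\Lambda}\right).
\end{align*}

\subsection{New Results: Asymptotic Crosscorrelation}

The main theorem is proved in Section \ref{sec:proof}.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that for each $\Lambda_0\geq 1$ there is a constant $C$ with the following property. Let $q=p^n\geq 16$, let $d$ be any integer coprime to $q-1$, with index $N$, and suppose that $1/\Lambda_0\leq\Lambda\leq\Lambda_0$.
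\begin{enumerate}[(i).]
\item For every primitive element $\alpha$ and all shifts $r$ and $s$, the pair \eqref{eq:pair} satisfies
\[
\big|\CDF(f,g)-M_N(\Lambda,\Theta)\big|\leq C\left(\frac{\log\log q}{n}\right)^{c}.
\]
\item Let $0<\delta\leq 1$. For all but at most $C\delta^{-1/c}\log q$ primitive elements $\alpha$, we have $|\CDF(f,g)-M_N(\Lambda,\Theta)|\leq\delta$ for all $r$ and $s$.
\end{enumerate}
\end{theorem}

The bound in (i) tends to $0$ when $p$ is fixed, and more generally whenever $n/\log\log q\to\infty$. For such families, with convergent positive fractional length, there are two kinds of behavior. If $N\to\infty$, then the limit is $\Omega(1/\Lambda,0)$ regardless of the shifts, since $|\Psi(x,y)|\leq 4/(9x)$ by Lemma \ref{lem:psi}. If $N$ is constant and $\Theta$ converges, then the limit is $M_N(\Lambda,\Theta)$.

The case $N=1$ gives parts (i) and (ii) of \cite[Theorem 3.1]{Katz-2016}. Part (iii) of that theorem is an instance of $N\to\infty$. Indeed, if $|d|$ is not a power of $p$, then $m$ divides one of the nonzero integers $N(d\mp p^k)$ or $N(dp^k\mp 1)$ with $0\leq k\leq n/2$, so that $N\geq m/((|d|+1)\sqrt q)$.

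\subsection{Truncating to Minimize Crosscorrelation}

Let $\beta=0.649608\ldots$ be the smallest root of $6x^3-42x^2+54x-19$, and let $\Lambdatrunc=0.557874\ldots$ be the middle root of $2x^3-6x+3$. By \cite[Lemma 9.1]{Katz-2016}, the minimum of $M_1$ is $\beta$, attained exactly when $\Lambda=\Lambdatrunc$ and $\Theta\in\Z+1/2$.

\begin{theorem}\label{thm:opt}
The minimum of $M_N(\Lambda,\Theta)$ over $\Lambda>0$ and real $\Theta$ is $1-(1-\beta)/N^2$. It is attained exactly when $\Lambda=\Lambdatrunc/N$ and $N\Theta\in\Z+1/2$.
\end{theorem}

So for fixed $p$ and positive limiting fractional length, no choice of decimations and shifts gives a limiting demerit factor below $\beta$. Decimations that are neither trivial nor reversing cannot go below $0.9124\ldots$.

\subsection{Limits of the Method}

We do not compute $c$. For fixed $p$, our error term is much weaker than the power of $q$ that \cite{Katz-2016} gives for fixed $d$. When the characteristic is so large that $n=O(\log\log q)$, as for prime fields, Theorem \ref{thm:main}(i) gives no asymptotic. There we prove the formula for every decimation but only for almost every $\alpha$, as in part (ii). We expect that there are no exceptions, but have not proved this.

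\section{Characters and Gauss Sums}\label{sec:gauss}

The letters $\kappa,\lambda,\mu,\xi,\eta,\chi$ denote multiplicative characters of $F$. All of them, including the trivial one, vanish at $0$. The Gauss and Jacobi sums are
\[
G(\chi)=\sum_{x\in F}\epsilon(x)\chi(x),\qquad J(\lambda,\xi)=\sum_{y\in F}\lambda(1-y)\xi(y).
\]
We use the following facts from \cite[Chapter 5]{Lidl-Niederreiter}. We have $G(\chi)=-1$ for trivial $\chi$, and $|G(\chi)|=\sqrt q$ otherwise. For $x\in\Fu$,
\begin{equation}\label{eq:expand}
\epsilon(x)=\frac1m\sum_\chi G(\conj\chi)\chi(x),\qquad \lambda(1-x)=\frac1m\sum_\xi J(\lambda,\conj\xi)\xi(x).
\end{equation}
If $\lambda$ is nontrivial, then for every $\xi$,
\begin{equation}\label{eq:jacobi}
qJ(\lambda,\xi)=G(\lambda)G(\xi)\conj{G(\lambda\xi)},\qquad\text{so that}\qquad |J(\lambda,\xi)|\leq\sqrt q.
\end{equation}
(With our convention, $J(\lambda,\xi)$ is $-1$ for trivial $\xi$ and $-\lambda(-1)$ for $\xi=\conj\lambda$, so these cases are included.) If $\lambda$ and $\mu$ are nontrivial and $\zeta\in\Fu$, the Weil bound \cite[Theorem 5.41]{Lidl-Niederreiter} gives
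\begin{equation}\label{eq:weil}
\Big|\sum_{u\in F}\kappa(u)\lambda(1-u)\mu(1-\zeta u)\Big|\leq 2\sqrt q
\end{equation}
unless $\zeta=1$ and $\lambda\mu$ is trivial.

We also need a theorem of N.~M.~Katz \cite[pp.~161--162]{NKatz}, in the form stated in \cite[Lemma 4.2]{Guenther-Schmidt}: if $(\lambda_1,\ldots,\lambda_k)$ is not a permutation of $(\lambda_{k+1},\ldots,\lambda_{2k})$, then
\begin{equation}\label{eq:nkatz}
\Big|\sum_\xi\prod_{i=1}^k G(\lambda_i\xi)\conj{G(\lambda_{k+i}\xi)}\Big|\leq kq^{k+1/2}.
\end{equation}

\begin{lemma}\label{lem:moment}
For nontrivial characters $\lambda_1,\ldots,\lambda_{2k}$, let
\[
T(\lambda_1,\ldots,\lambda_{2k})=q^{-k}\sum_\xi\prod_{i=1}^kJ(\lambda_i,\xi)\conj{J(\lambda_{k+i},\xi)}.
\]
Then $|T|\leq q$. If $(\lambda_1,\ldots,\lambda_k)$ is not a permutation of $(\lambda_{k+1},\ldots,\lambda_{2k})$, then $|T|\leq 2k\sqrt q$.
\end{lemma}
\begin{proof}
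By \eqref{eq:jacobi}, we have $|T|\leq q$ and
\[
|T|=q^{-2k}\Big|\sum_\xi|G(\xi)|^{2k}\prod_{i=1}^kG(\lambda_i\xi)\conj{G(\lambda_{k+i}\xi)}\Big|.
\]
Replacing $|G(\xi)|^{2k}$ with $q^k$ affects only the trivial $\xi$, and changes the right side by at most $1$. Now apply \eqref{eq:nkatz}.
\end{proof}

For $z\colon\Fu\to\C$, let $\widehat z(\kappa)=m^{-1}\sum_uz(u)\conj{\kappa(u)}$, and define $\norm z\geq 0$ by
\begin{equation}\label{eq:norm}
\norm z^4=\sum_\kappa|\widehat z(\kappa)|^4=\frac1{m^3}\sum_{u_1u_2=u_3u_4}z(u_1)z(u_2)\conj{z(u_3)z(u_4)}.
\end{equation}
If $|z|\leq 1$ everywhere, Parseval's identity gives $\norm z^2\leq\max_\kappa|\widehat z(\kappa)|\leq 1$. For our decimation $d$, set
\[
z_{\lambda,\mu}(u)=\lambda(1-u)\mu(1-u^d),\qquad U(\lambda,\mu)=\norm{z_{\lambda,\mu}}^4\in[0,1].
\]

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

In this section, constants implied by $O$ and $\ll$ may depend on $\Lambda_0$ only. Expanding the squares gives
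\begin{equation}\label{eq:auto}
\ell^2\CDF(f,g)=\sum_{|t|<\ell}C_{f,f}(t)\conj{C_{g,g}(t)}.
\end{equation}
If $m\mid t$, then $C_{f,f}(t)=C_{g,g}(t)=\ell-|t|$, and these terms total $\ell^2\Omega(1/\Lambda,0)$.

Let $\omega$ and $\psi$ be the characters with $\omega(\alpha)=\psi(\alpha^d)=e(1/m)$, so that $\omega=\psi^d$. Let $R$ be the set of nonzero integers in $(-m/2,m/2]$, and put
\[
w_a(t)=\frac1m\sums{0\leq j<\ell\\ 0\leq j+t<\ell}e(aj/m).
\]
Then $|w_a(t)|\leq 1/(2|a|)$ for $a\in R$, and $w_0(t)\ll 1$. Since $f_j\conj{f_{j+t}}=\epsilon(\alpha^{j+r}(1-\alpha^t))$, formula \eqref{eq:expand} shows that for $m\nmid t$,
\[
C_{f,f}(t)=-w_0(t)+\sum_{a\in R}G(\conj\omega^a)\,e(ar/m)\,w_a(t)\,\omega^a(1-\alpha^t).
\]
The sum over $a$ is $O(\sqrt q\log q)$, and it vanishes when $m\mid t$. The same holds for $g$, with $\psi$, $s$, $\alpha^d$ in place of $\omega$, $r$, $\alpha$. So \eqref{eq:auto} becomes
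\begin{equation}\label{eq:basic}
\CDF(f,g)=\Omega\left(\frac1\Lambda,0\right)+\sum_{a,b\in R}\frac{c_{a,b}}{\ell^2}\,W_{a,b}\big(z_{\omega^a,\conj\psi^b}\big)+O\left(\frac{\log q}{\sqrt q}\right),
\end{equation}
where $c_{a,b}=G(\conj\omega^a)\conj{G(\conj\psi^b)}e((ar-bs)/m)$ has magnitude $q$, and
\[
W_{a,b}(z)=\sum_{|t|<\ell}w_a(t)\conj{w_b(t)}z(\alpha^t).
\]
By Lemma \ref{lem:incomplete} below, every $z\colon\Fu\to\C$ satisfies
\begin{equation}\label{eq:term}
\frac{c_{a,b}}{\ell^2}W_{a,b}(z)\ll\frac{\norm z}{|ab|}.
\end{equation}

\subsection{Small Index}

Suppose that $N\leq q^{1/4}$. We show that
\begin{equation}\label{eq:small}
\CDF(f,g)=M_N(\Lambda,\Theta)+O(q^{-1/9}).
\end{equation}
If $d$ is indirect, replace $g$ with the sequence whose $j$th term is $\conj{g_{\ell-1-j}}$. This has the same autocorrelations as $g$, so \eqref{eq:auto} is unchanged. Since $\alpha^{d\sigma}=-1$, the new sequence has decimation $-d$ and shift $-(s+\ell-1+\sigma)$. The new decimation is direct, and $N$ and $\Theta$ are unchanged. Multiplying $d$ by a power of $p$ does not change $g$, so we may assume that $\gcd(d-1,m)=m/N$ and $\Theta=(r-s)/m$.

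Let $D$ be the subgroup of $\Fu$ generated by $\alpha^N$, and let $1_D$ be its indicator function. The character $\omega^a\conj\psi^b$ is trivial exactly when $b\equiv da\pmod m$. By Lemma \ref{lem:cosets} below and \eqref{eq:term}, we may replace $z_{\omega^a,\conj\psi^b}$ in \eqref{eq:basic} with $1_D$ when $b\equiv da$, and with $0$ otherwise. The total cost is $O(q^{-1/8}(\log q)^2)$.

If $b\equiv da$ and $b\neq a$, then $b-a$ is a nonzero multiple of $m/N$, and so $1/|ab|\leq(N/m)(1/|a|+1/|b|)$. Such terms contribute $O(Nq^{-1}\log q)$. The remaining terms have $b=a$ and $N\mid a$, and then $c_{a,a}=q\,e(a\Theta)$. Their sum is
\begin{equation}\label{eq:diag}
\frac q{\ell^2}\sums{a\in R\\ N\mid a}e(a\Theta)\sums{|t|<\ell\\ N\mid t}\frac{\sin^2(\pi a(\Lambda-|t|/m))}{m^2\sin^2(\pi a/m)}.
\end{equation}
The reciprocal of the denominator is $1/(\pi a)^2+O(m^{-2})$. The function $v\mapsto\sin^2(\pi a(\Lambda-|v|))$ has total variation $O(|a|)$ on $[-\Lambda,\Lambda]$. Comparison with its integral shows that the inner sum in \eqref{eq:diag} is
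\[
\frac{m\Lambda}{N\pi^2a^2}\left(1-\frac{\sin 2\pi a\Lambda}{2\pi a\Lambda}\right)+O\left(\frac1{|a|}\right).
\]
Write $a=Nh$ and extend the sum to all $h\neq 0$. By Lemma \ref{lem:psi} below, \eqref{eq:diag} equals $N^{-2}\Psi(N\Lambda,N\Theta)+O(q^{-1}\log q)$. This proves \eqref{eq:small}.

\subsection{Large Index}

Suppose that $N>q^{1/4}$. Then $N^{-2}\Psi(N\Lambda,N\Theta)\ll q^{-3/4}$ by Lemma \ref{lem:psi}. By \eqref{eq:basic} and \eqref{eq:term}, the error $|\CDF(f,g)-M_N(\Lambda,\Theta)|$ is
\[
\ll q^{-1/9}+\sum_{a,b\in R}\frac{U(\omega^a,\conj\psi^b)^{1/4}}{|ab|}.
\]
Let $A\geq 1$. Lemma \ref{lem:cross} shows that each row and each column of $U$ has sum at most $2$. So for fixed $a$, H\"older's inequality gives
\[
\sum_{|b|\geq\max(|a|,A)}\frac{U(\omega^a,\conj\psi^b)^{1/4}}{|b|}\ll\max(|a|,A)^{-1/4}.
\]
Multiply by $1/|a|$, sum over $a$, and argue likewise with $a$ and $b$ exchanged. The terms with $\max(|a|,|b|)>A$ then total $O(A^{-1/5})$. Hence, for all shifts,
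\begin{equation}\label{eq:large}
|\CDF(f,g)-M_N(\Lambda,\Theta)|\ll q^{-1/9}+A^{-1/5}+\sums{a,b\in R\\ |a|,|b|\leq A}\frac{U(\omega^a,\conj\psi^b)^{1/4}}{|ab|}.
\end{equation}

\subsection{Conclusion}

Let $c_1\in(0,1/4]$ be the absolute constant of Lemma \ref{lem:average}, and take $c=c_1/10$.

For part (i), let $A=\max(1,n/\log\log q)$, so that $A\leq n$ and $q^{-1/9}\ll 1/A$. If the index is small, \eqref{eq:small} suffices. If it is large, the characters in \eqref{eq:large} have order at least $m/n$, and Lemma \ref{lem:frobenius} gives $U(\omega^a,\conj\psi^b)\ll A^{-c_1/2}$. The right side of \eqref{eq:large} is then $O(A^{-c})$, as required.

For part (ii), let $\mathcal A$ be the set of exceptional $\alpha$. We may suppose that $A=(|\mathcal A|/\log q)^{1/2}$ is at least $1$, and we note that $A\leq\sqrt q$. It is enough to show that $\delta\ll A^{-2c}$, which follows from \eqref{eq:small} if the index is small. If the index is large, choose $\alpha$ uniformly at random from $\mathcal A$. Each of $\omega$ and $\psi$ determines $\alpha$, and the map $\chi\mapsto\chi^a$ is at most $|a|$-to-one. So for $0<|a|,|b|\leq A$, each of $\omega^a$ and $\conj\psi^b$ takes any given value with probability at most $A/|\mathcal A|=1/(A\log q)$. Lemma \ref{lem:average} gives $\E\,U(\omega^a,\conj\psi^b)\ll A^{-c_1}$. Averaging \eqref{eq:large} and using H\"older's inequality, we obtain
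\[
\delta\ll q^{-1/9}+A^{-1/5}+A^{-c_1/4}(\log 2A)^2\ll A^{-2c}.
\]
This proves Theorem \ref{thm:main}.\hfill\qedsymbol

\medskip
Three of the lemmata used above are elementary, and we prove them now. The others are in Section \ref{sec:cross}.

\begin{lemma}\label{lem:incomplete}
For $a,b\in R$ and $z\colon\Fu\to\C$, we have $W_{a,b}(z)\ll q\norm z/|ab|$.
\end{lemma}
\begin{proof}
Sum the geometric series defining $w_a(t)$. On each of the ranges $0\leq t<\ell$ and $-\ell<t<0$, it has the form $k_1+k_2e(-at/m)$, with constants satisfying $|k_1|,|k_2|\leq 1/(4|a|)$. So it suffices to show that
\[
\sum_{t\in I}e(ht/m)z(\alpha^t)\ll q\norm z
\]
for any integer $h$ and any interval $I$ of at most $\ell$ integers. Substitute $z(\alpha^t)=\sum_{v\bmod m}\widehat z(\omega^v)e(vt/m)$. For $|v|\leq m/2$ we have $\sum_{t\in I}e(vt/m)\ll m/(1+|v|)$, so H\"older's inequality with exponents $4$ and $4/3$ gives the claim.
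\end{proof}

\begin{lemma}\label{lem:cosets}
Suppose that $\gcd(d-1,m)=m/N$ with $N\leq q^{1/4}$, and let $D$ be the subgroup of index $N$ in $\Fu$. Let $\lambda$ and $\mu$ be nontrivial. Put $z^0=1_D$ if $\lambda\mu$ is trivial, and $z^0=0$ otherwise. Then $\norm{z_{\lambda,\mu}-z^0}\ll q^{-1/8}$.
\end{lemma}
\begin{proof}
On a coset $vD$ we have $u^d=\zeta u$, where $\zeta=v^{d-1}$ equals $1$ only for the coset $D$. The indicator function of a coset is an average of unimodular multiples of characters. So \eqref{eq:weil} bounds the sum of $\conj\kappa z_{\lambda,\mu}$ over each coset by $2\sqrt q$, except for the coset $D$ when $\lambda\mu$ is trivial. In that case $z_{\lambda,\mu}=1$ on $D\smallsetminus\{1\}$. Thus $z_{\lambda,\mu}-z^0$ is bounded by $1$, and its Fourier coefficients are at most $(2N\sqrt q+1)/m\ll q^{-1/4}$ in magnitude. The remark after \eqref{eq:norm} finishes the proof.
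\end{proof}

\begin{lemma}\label{lem:psi}
For $x>0$ and real $y$,
\[
\Psi(x,y)=\frac1x\sum_{h\neq 0}\frac{e(hy)}{\pi^2h^2}\left(1-\frac{\sin 2\pi hx}{2\pi hx}\right),\qquad |\Psi(x,y)|\leq\frac4{9x}.
\]
If $x$ is an integer, then $\Psi(x,y)=2B_2(y)/x$.
\end{lemma}
\begin{proof}
The function $y\mapsto\Omega(1/x,y/x)$ is the periodization of $\max(0,1-|y|/x)^2$. Its mean is $2x/3$, and two integrations by parts give the other Fourier coefficients displayed. The factor in parentheses lies in $[0,4/3]$, and it equals $1$ for integral $x$. Finally, $\sum_{h\neq 0}e(hy)/(\pi h)^2=2B_2(y)$, which is $1/3$ at $y=0$.
\end{proof}

\section{Cross-Ratios and Jacobi Sums}\label{sec:cross}

From here on, implied constants are absolute. For $x=(x_1,x_2,x_3,x_4)\in(\Fu)^4$ with $\{x_1,x_2\}\cap\{x_3,x_4\}=\emptyset$, define the cross-ratio
\[
[x]=\frac{(x_3-x_1)(x_4-x_2)}{(x_4-x_1)(x_3-x_2)}\in\Fu,
\]
and write $x^d=(x_1^d,\ldots,x_4^d)$. For $y,y'\in\Fu$, let $\nu(y,y')$ be $m^{-4}$ times the number of such $x$ with $[x]=y$ and $[x^d]=y'$. The total mass of $\nu$ is at most $1$. Let $Q$ be the number of pairs $(x,\tilde x)$ of quadruples, each with distinct entries in $\Fu$, such that $[x]=[\tilde x]$ and $[x^d]=[\tilde x^d]$.

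\begin{lemma}\label{lem:cross}
We have $\nu(1,1)\leq 2/m$, and the following hold.
\begin{enumerate}[(i).]
\item $U(\lambda,\mu)=\sum_{y,y'}\nu(y,y')\lambda(y)\mu(y')$.
\item $\sum_\eta U(\lambda,\eta)\leq 2$ and $\sum_\xi U(\xi,\mu)\leq 2$ for all $\lambda$ and $\mu$.
\item $\sum_{\xi,\eta}U(\xi,\eta)^2\leq 4+Q/m^6$.
\item $U(\lambda,\mu)=\nu(1,1)+m^{-2}\sum_{\xi,\eta}J(\lambda,\conj\xi)J(\mu,\conj\eta)U(\xi,\eta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $x\mapsto(x_1/x_3,\,x_2/x_4,\,x_1/x_4,\,x_2/x_3)$ sends $(\Fu)^4$ onto the solutions of $u_1u_2=u_3u_4$, and is $m$-to-one. Substituting it into \eqref{eq:norm} gives (i).

If $x_1=x_2$ or $x_3=x_4$, then $[x]=[x^d]=1$, and there are at most $2m^3$ such $x$. Otherwise the entries of $x$ are distinct, as are those of $x^d$, and neither cross-ratio is $1$. Thus $\nu(1,1)\leq 2/m$, and $\nu(y,1)=\nu(1,y)=0$ for $y\neq 1$. By orthogonality, each sum in (ii) equals $m\,\nu(1,1)$. Parseval's identity gives (iii).

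When the entries of $x$ are distinct, exchanging $x_2$ and $x_3$ replaces $[x]$ with $1-[x]$, and simultaneously $[x^d]$ with $1-[x^d]$. So $\nu(1-y,1-y')=\nu(y,y')$ for $y,y'\notin\{0,1\}$. Since characters vanish at $0$, it follows that
\[
U(\lambda,\mu)-\nu(1,1)=\sum_{y,y'\in\Fu}\nu(y,y')\lambda(1-y)\mu(1-y').
\]
Expanding by \eqref{eq:expand} and using (i) gives (iv).
\end{proof}

Part (iv) is the central identity. Together with (ii), it says that a large value of $U$ makes a product of Jacobi sums biased with respect to the nonnegative weights $U(\xi,\eta)$. Many such biases can occur together only on a small set of $(\xi,\eta)$.

\begin{lemma}\label{lem:average}
There is an absolute constant $c_1\in(0,1/4]$ with the following property. Suppose that $q\geq 16$ and $N>q^{1/4}$. Let $(\lambda,\mu)$ be a random pair of characters, not necessarily independent, such that each of $\lambda$ and $\mu$ takes any given value with probability at most $\theta$. Then
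\[
\E\,U(\lambda,\mu)\ll(\theta\log q)^{c_1}.
\]
\end{lemma}
\begin{proof}
Let $C_0$ be the constant of Lemma \ref{lem:inverse}, and put $c_0=1/(4C_0)$. That lemma, with $K=q^{c_0}$, shows that $Q<q^{7-c_0}$ unless $q$ is bounded. So Lemma \ref{lem:cross}(iii) gives
\begin{equation}\label{eq:energy}
\sum_{\xi,\eta}U(\xi,\eta)^2\ll q^{1-c_0}.
\end{equation}

Necessarily $\theta\geq 1/m$. Put $\vartheta=2\theta\log q$. Since $U\leq 1$, we may assume that $1/q\leq\vartheta\leq 1/3$. Let $k=\lceil\log q/\log(1/\vartheta)\rceil$. Then
\begin{equation}\label{eq:k}
k\leq\frac{2\log q}{\log(1/\vartheta)}\leq 2\log q,\qquad k!\,\theta^k\leq\vartheta^k\leq\frac1q.
\end{equation}
Let $\mathcal E$ be the event that both $\lambda$ and $\mu$ are nontrivial, and define
\[
\Phi(\xi,\eta)=\frac1q\,\E\big[1_{\mathcal E}\,J(\lambda,\conj\xi)J(\mu,\conj\eta)\big].
\]
As $\mathcal E$ fails with probability at most $2\theta$, Lemma \ref{lem:cross}(iv) gives
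\begin{equation}\label{eq:bias}
\E\,U(\lambda,\mu)\leq 2\theta+\frac2m+\frac q{m^2}\sum_{\xi,\eta}|\Phi(\xi,\eta)|\,U(\xi,\eta).
\end{equation}

Take $2k$ independent copies $(\lambda_i,\mu_i)$ of $(\lambda,\mu)$. Then $\sum_{\xi,\eta}|\Phi|^{2k}$ is the expectation of $T(\lambda_1,\ldots,\lambda_{2k})\,T(\mu_1,\ldots,\mu_{2k})$, where the product is read as $0$ if any of the characters is trivial. The probability that $(\lambda_1,\ldots,\lambda_k)$ is a permutation of $(\lambda_{k+1},\ldots,\lambda_{2k})$ is at most $k!\,\theta^k$, and similarly for the $\mu_i$. By Lemma \ref{lem:moment} and \eqref{eq:k},
\[
\sum_{\xi,\eta}|\Phi|^{2k}\leq 4k^2q+2\,k!\,\theta^kq^2\leq 6k^2q.
\]
Now $\sum U\leq 2m$ by Lemma \ref{lem:cross}(ii). So H\"older's inequality and \eqref{eq:energy} give
\[
\sum|\Phi|\,U\leq\Big(\sum U\Big)^{1-1/k}\Big(\sum|\Phi|^{2k}\Big)^{1/(2k)}\Big(\sum U^2\Big)^{1/(2k)}\ll q^{1-c_0/(2k)},
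\]
uniformly in $k$. By \eqref{eq:k} we have $q^{-c_0/(2k)}\leq\vartheta^{c_0/4}$. Hence \eqref{eq:bias} proves the lemma with $c_1=c_0/4$.
\end{proof}

The Frobenius automorphism converts this bound on averages into a bound on individual values.

\begin{lemma}\label{lem:frobenius}
Suppose that $q\geq 16$ and $N>q^{1/4}$. If $\lambda$ and $\mu$ both have order at least $m/n$, then
\[
U(\lambda,\mu)\ll\left(\frac{\log\log q}{n}\right)^{c_1/2}.
\]
\end{lemma}
\begin{proof}
Let $j=\lceil\log\log q\rceil$ and $L=\lfloor n/2\rfloor$. Since $U\leq 1$, we may assume that $n\geq 20$ and $j\leq n$. We have $z_{\lambda^p,\mu^p}(u)=z_{\lambda,\mu}(u^p)$, so $U(\lambda^p,\mu^p)=U(\lambda,\mu)$. By Lemma \ref{lem:cross}(i) and H\"older's inequality,
\begin{equation}\label{eq:power}
U(\lambda,\mu)^{2j}\leq\sum_{y,y'}\nu(y,y')\Big|\frac1L\sum_{i=0}^{L-1}\big(\lambda(y)\mu(y')\big)^{p^i}\Big|^{2j}=\E\,U(\lambda^Z,\mu^Z).
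\end{equation}
Here $Z=\sum_{t=1}^j(p^{i_t}-p^{i'_t})$, where the $2j$ exponents are independent and uniform on $\{0,\ldots,L-1\}$. Two values of $Z$ differ by less than $2jp^{L-1}\leq n\sqrt q\leq m/n$. So each of $\lambda^Z$ and $\mu^Z$ determines $Z$.

We claim that at most $4^j$ multisets of $j$ powers of $p$ have a given sum $h$. Repeatedly merging $p$ equal terms turns such a multiset into the base-$p$ expansion of $h$. The multiset is therefore the set of leaves of a forest of $p$-ary trees whose roots are the terms of that expansion, taken in order of size. The forest has fewer than $2j$ nodes. It is determined by the binary string that records, in depth-first order, which nodes are leaves. This proves the claim.

Conditioning on the $i'_t$, we see that $Z$ takes any given value with probability at most $4^jj!/L^j\leq(4j/L)^j$. Since $\log q\leq 3^j$, Lemma \ref{lem:average} shows that the right side of \eqref{eq:power} is $\ll(12j/L)^{jc_1}$. Take the $2j$th root.
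\end{proof}

\section{Power Maps and Projective Transformations}\label{sec:inverse}

Let $P=\PGL_2(F)$ and $S=\PSL_2(F)$ act on the projective line $\Pone$ over $F$. In this section $g$ and $h$ denote elements of $P$, and $H^j$ denotes a $j$-fold product set. We use three known results.

\begin{enumerate}[(A)]
\item (Noncommutative Balog--Szemer\'edi--Gowers theorem \cite[Theorems 4.6 and 5.2]{Tao}.) Let $X$ be a finite nonempty subset of a group, and let $L\geq 2$. Suppose that $\gamma_1\gamma_2=\gamma_3\gamma_4$ has at least $|X|^3/L$ solutions in $X$. Then there is a set $H=H^{-1}$ containing $1$, with $|H^j|\leq L^{O(j)}|X|$ for all $j\geq 1$, such that some left translate of $H$ contains at least $L^{-O(1)}|X|$ elements of $X$.
\item (Gowers \cite{Gowers}; Nikolov and Pyber \cite[Corollary 1]{Nikolov-Pyber}.) Let $q\geq 4$. If $B\subseteq S$ and $|B|>|S|\,((q-1)/2)^{-1/3}$, then $B^3=S$.
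\item (See \cite[Section 3.3]{Wilson}.) For $q\geq 4$, every automorphism of $S$ is conjugation by a permutation of $\Pone$ of the form $x\mapsto h_0(x^{p^k})$, with $h_0\in P$ and $0\leq k<n$.
\end{enumerate}
We also use a simple count. If $x\neq x'$ are points of $\Pone$ and $\rho\colon\Pone\to\Pone$ is any map, then
\begin{equation}\label{eq:twopoint}
\big|\{g\in P: g(x')=\rho(g(x))\}\big|\leq q^2.
\end{equation}
Indeed, there are $q+1$ choices for $g(x)$, and at most $q-1$ elements of $P$ take prescribed values at two points. In particular, the centralizer of any $h\neq 1$ has order at most $q^2$, as one sees by taking $\rho=h$ and $x'=h(x)\neq x$.

\begin{lemma}\label{lem:inverse}
There is an absolute constant $C_0\geq 1$ such that, if $K\geq 2$ and $Q\geq q^7/K$, then $N\leq K^{C_0}$.
\end{lemma}
\begin{proof}
Write $a\lesssim b$ for $a\leq K^{O(1)}b$. Since $N<q$, we may assume that $q$ exceeds any fixed power of $K$.

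{\it Step 1: many transformations nearly preserve the graph of $x^d$.}
Let $\Gamma=\{(x,x^d):x\in\Fu\}\subseteq\Pone\times\Pone$. For $\gamma\in P\times P$, let $I(\gamma)=|\gamma\Gamma\cap\Gamma|=I(\gamma^{-1})$. Write $(I)_j$ for the falling factorial $I(I-1)\cdots(I-j+1)$. The group $P$ is sharply $3$-transitive, and two quadruples of distinct points lie in one orbit exactly when their cross-ratios agree. Since both projections are injective on $\Gamma$, we obtain
\[
\sum_\gamma(I(\gamma))_3\leq q^6,\qquad \sum_\gamma(I(\gamma))_4=Q.
\]
The first sum is at most $q^3$ if either coordinate of $\gamma$ is held fixed, because a triple in $\Gamma$ then determines its image and hence the other coordinate.

Let $X_\delta=\{\gamma:I(\gamma)\geq\delta q\}$. When $\delta q\geq 4$, we have $(I)_3\geq(\delta q)^3/4$ on $X_\delta$. So $|X_\delta|\leq 4\delta^{-3}q^3$, and at most $4\delta^{-3}$ elements of $X_\delta$ share a first or a second coordinate. Now take $\delta=1/(2K)$ and $X=X_\delta=X^{-1}$. The elements outside $X$ contribute at most $\delta q^7$ to $Q$, and each element of $X$ contributes at most $q^4$. Hence $\delta q^3\leq|X|\lesssim q^3$.

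{\it Step 2: an approximate group.}
By the Cauchy--Schwarz inequality,
\[
\sum_{\gamma,\gamma'\in X}I(\gamma^{-1}\gamma')\geq\sum_{v\in\Gamma}\big|\{\gamma\in X:v\in\gamma\Gamma\}\big|^2\geq\delta^2q|X|^2.
\]
So at least $\delta^2|X|^2/2$ pairs have $\gamma^{-1}\gamma'\in X_{\delta^2/2}$, a set of size $\lesssim q^3$. By Cauchy--Schwarz again, $\gamma_1\gamma_2=\gamma_3\gamma_4$ has $\gtrsim|X|^3$ solutions in $X$. Result (A) gives a symmetric set $H$ containing $1$, and an element $\gamma_0$, with
\[
|H^{21}|\lesssim q^3,\qquad |X\cap\gamma_0H|\gtrsim q^3.
\]
The bound on shared coordinates shows that both projections $\pr_1H$ and $\pr_2H$ have size $\gtrsim q^3$.

Suppose that $(1,h)\in H^{18}$ with $h\neq 1$. The centralizer of $h$ has order at most $q^2$, so conjugating by $H$ gives $\gtrsim q$ elements of $H^{20}\cap(1\times P)$. Multiplying these by elements of $H$ with distinct first coordinates gives $|H^{21}|\gtrsim q^4$, a contradiction. The same argument applies to the other factor, so
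\begin{equation}\label{eq:kernel}
H^{18}\cap(1\times P)=H^{18}\cap(P\times 1)=\{1\}.
\end{equation}

{\it Step 3: an automorphism.}
Some coset of $S\times S$ contains a subset $Y$ consisting of at least a quarter of $X\cap\gamma_0H$. Fix $(g_1,h_1)\in Y$, and put $Y_1=(g_1,h_1)^{-1}Y\subseteq H^2\cap(S\times S)$. By \eqref{eq:kernel}, both projections are injective on $H^6$. Thus $|\pr_1Y_1|\gtrsim q^3$, and (B) gives $\pr_1(Y_1^3)=S$. So $Y_1^3$ is the graph of a bijection $\varphi\colon S\to S$. For $g,g'\in S$, the element $(1,\varphi(g)\varphi(g')\varphi(gg')^{-1})$ lies in $H^{18}$, so $\varphi$ is an automorphism by \eqref{eq:kernel}. By (C), we have $\varphi(g)=\tau g\tau^{-1}$, where $\tau(x)=h_0(x^{p^k})$. Since $1\in Y_1$, we have $Y_1\subseteq Y_1^3$. Therefore
\begin{equation}\label{eq:graph}
(g_1g,\ h_1\tau g\tau^{-1})\in X\qquad\text{for $\gtrsim q^3$ elements $g\in S$.}
\end{equation}

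{\it Step 4: the power map often agrees with $\tau$.}
Let $\varpi$ be the permutation of $\Pone$ that fixes $0$ and $\infty$ and sends $x\in\Fu$ to $x^d$. Put $\varpi_1=\tau^{-1}\varpi$ and $\varpi_2=\tau^{-1}h_1^{-1}\varpi g_1$. By \eqref{eq:graph} and the definition of $X$, there are $\gtrsim q^4$ pairs $(g,x)\in S\times\Fu$ with
\[
g(\varpi_1(x))=\varpi_2(g(x)).
\]
By \eqref{eq:twopoint}, at most $q^3$ of these have $\varpi_1(x)\neq x$. As $|S|\leq q^3$, the set $V=\{x\in\Fu:x^d=h_0(x^{p^k})\}$ has size $\gtrsim q$.

Finally, $\sum_{t\in\Fu}|V\cap t^{-1}V|=|V|^2$, so $\gtrsim q$ values of $t$ have $|V\cap t^{-1}V|\geq 3$. For each such $t$, the identity $h_0(t^{p^k}y)=t^dh_0(y)$ holds at three points $y$, and hence everywhere. The dilations by $t^{p^k}$ and $t^d$ are thus conjugate in $P$. Comparing ratios of eigenvalues gives $t^d=t^{\pm p^k}$. So $\gcd(d\mp p^k,m)\gtrsim q$ for one of the signs, which means that $N\lesssim 1$.
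\end{proof}

\section{Optimization of Crosscorrelation Demerit Factors}\label{sec:opt}

It remains to deduce the other results of Sections \ref{sec:mseq} and \ref{sec:additive}.

\begin{proof}[Proof of Theorem \ref{thm:mseq}]
We have $\Omega(1,0)=1$, so Lemma \ref{lem:psi} gives $M_N(1,\Theta)=1+2B_2(N\Theta)/N^3$. Apply Theorem \ref{thm:main}(i) with $n=\log q/\log p$, and take $c'=c/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limits}]
The range of $M_N(1,\cdot)$ is $[1-1/(6N^3),\,1+1/(3N^3)]$, and these intervals shrink as $N$ grows. As the shifts vary, $\Theta$ takes every value in $m^{-1}\Z$. The value $\Theta=0$ gives $1+1/(3N^3)$, so Theorem \ref{thm:mseq} proves (iii). An index divides $m$, so it is coprime to $p$. Parts (i) and (ii) therefore follow once we know that every $N$ coprime to $p$ occurs for infinitely many $q$. The extreme cases are $N=1$ in (i), and $N=2$ (for odd $p$) or $N=3$ (for $p=2$) in (ii).

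Choose $q$ with $N^2\mid m$ and $N^2(\sqrt q+1)<m$, and let $d=1+m/N$. Every prime dividing $m$ divides $m/N$, so $d$ is coprime to $m$. Its index $N'$ is at most $N$. If $N'$ is attained by $d\mp p^k$, then $m$ divides $NN'(1\mp p^k)$, and hence also $NN'(p^{n-k}\mp 1)$. One of these two integers has magnitude at most $N^2(\sqrt q+1)$, so it is zero. Thus $d\mp p^k=d-1$, and $N'=N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
We first minimize $\Psi$. For $x\leq 1$ we have $\Omega(1/x,0)=1$, so $\Psi(x,y)=M_1(x,y)-1\geq\beta-1$. By \cite[Lemma 9.1]{Katz-2016}, equality holds exactly when $x=\Lambdatrunc$ and $y\in\Z+1/2$. For $1\leq x\leq 3/2$ we have $\sin 2\pi x\geq 0$, so Lemma \ref{lem:psi} gives
\[
|\Psi(x,y)|\leq\frac13+\frac1{\pi^3}\sum_{h\geq 2}\frac1{h^3}<0.34<1-\beta.
\]
For $x\geq 3/2$ it gives $|\Psi(x,y)|\leq 8/27<1-\beta$. So the minimum of $\Psi$ is $\beta-1$, attained only at the points named. Since $\Omega(1/\Lambda,0)\geq 1$, with equality at $\Lambda=\Lambdatrunc/N$, the theorem follows.
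\end{proof}

\end{document}
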